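# A short proof of the Brunn–Minkowski inequality for contingency tables and integer flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $T(R,C;W)$ be the weighted number of non-negative integer matrices with row sums $R$ and column sums $C$. In 2006, Barvinok showed that $T$ is log-concave in $(R,C)$ up to an explicit factor. We give a short proof of his inequality, with the same factor and without the assumption that all the margins have the same total. The proof needs neither matrix scaling nor the Bregman–Minc bound, and solves no optimization problem. Beyond calculus, it assumes only the arithmetic-geometric mean inequality and the fundamental theorem of algebra.

## 1. Introduction

**(1.1) The Brunn–Minkowski inequality.** Throughout, $\alpha_1,\dots,\alpha_p$ are non-negative numbers with sum 1. Volume is log-concave under Minkowski addition: compact sets $A_1,\dots,A_p$ in Euclidean space satisfy
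$$\operatorname{vol}(\alpha_1A_1+\dots+\alpha_pA_p)\ \ge\ \prod_{k=1}^p \operatorname{vol}^{\alpha_k}(A_k).$$
The corresponding statement for integrals is the Prékopa–Leindler inequality, see [Ga02]. Our subject is a discrete analogue found by Barvinok [Ba07], in which the integer points of a transportation polytope are counted with weights.

**(1.2) Contingency tables.** Let $R=(r_1,\dots,r_m)$ and $C=(c_1,\dots,c_n)$ be non-negative integer vectors with equal sums of coordinates. A *contingency table with margins* $(R,C)$ is an $m\times n$ matrix $D=(d_{ij})$ of non-negative integers whose $i$th row adds up to $r_i$ and whose $j$th column adds up to $c_j$. We weigh tables in two ways.

**(1.3) Definition.** For non-negative $m\times n$ matrices $W=(w_{ij})$ and $G=(g_{ij})$, put
$$T(R,C;W)=\sum_D\prod_{ij}w_{ij}^{d_{ij}}\qquad\text{and}\qquad Q(R,C;G)=\sum_D\prod_{ij}\frac{g_{ij}^{d_{ij}}}{d_{ij}!}.$$
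Here $D$ ranges over the tables with margins $(R,C)$, and $0^0=1$.

**(1.4) Integer flows.** A 0-1 matrix $W$ describes a bipartite network with an edge from source $i$ to sink $j$ whenever $w_{ij}=1$. In this case $T(R,C;W)$ counts the integer flows with supplies $R$ and demands $C$. Counting flows in any acyclic network reduces to this case, as does evaluating the Kostant partition function of type $A$, see Section 1.4 of [Ba07].

## 2. Main results

For a positive integer $b$ and a positive integer vector $B=(b_1,\dots,b_l)$, write
$$\omega(b)=\frac{b^b}{b!},\qquad \omega(B)=\prod_{i=1}^l\omega(b_i),\qquad |B|=\sum_{i=1}^l b_i.$$

**(2.1) Theorem.** *For $k=1,\dots,p$, let $R_k\in\mathbb Z^m$ and $C_k\in\mathbb Z^n$ be positive vectors with $|R_k|=|C_k|=N_k$. Assume that*
$$R=\sum_{k=1}^p\alpha_kR_k\qquad\text{and}\qquad C=\sum_{k=1}^p\alpha_kC_k$$
*are integer vectors, and put $N=|R|=|C|=\sum_k\alpha_kN_k$. Then every non-negative $m\times n$ matrix $W$ satisfies*
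$$\frac{N^N}{N!}\,\frac{T(R,C;W)}{\omega(R)\,\omega(C)}\ \ge\ \prod_{k=1}^p\left(\frac{T(R_k,C_k;W)}{\min\{\omega(R_k),\ \omega(C_k)\}}\right)^{\alpha_k}.$$

The case $N_1=\dots=N_p$ is Theorem 2.1 of [Ba07]. We obtain the theorem by integrating the same inequality for $Q$, in which the matrix may vary with $k$.

**(2.2) Theorem.** *Let the margins be as in Theorem 2.1, let $G_1,\dots,G_p$ be positive $m\times n$ matrices, and put $G=\sum_k\alpha_kG_k$. Then*
$$\frac{N^N}{N!}\,\frac{Q(R,C;G)}{\omega(R)\,\omega(C)}\ \ge\ \prod_{k=1}^p\left(\frac{Q(R_k,C_k;G_k)}{\min\{\omega(R_k),\ \omega(C_k)\}}\right)^{\alpha_k}.$$

The proof in [Ba07] draws on five results:

- a formula for $T$ as an expected permanent [Ba08];
- the existence and variational description of matrix scalings [MO68], [RS89];
- the van der Waerden bound [Eg81], [Fa81];
- the Bregman–Minc bound [Br73], extended to real matrices [So03];
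- the Prékopa–Leindler inequality.

It also needs a lemma on the log-concavity of the optimal value in the scaling problem.

We know of no later proof of the full statement. Estimates of $T$ through convex optimization give approximate log-concavity with larger correction factors, see Section 4 of [Ba12], Chapter 8 of [Ba16], and [B+23]. For instance, if all margins are multiplied by $t$, the factor from Theorem 1.1 of [B+23] grows as $t^{m+n-1}$, whereas that of Theorem 2.1 grows as $t^{(\min\{m,n\}-1)/2}$. Leake and Mohammadi Yekta [LM26] recently proved log-concavity along lines with no correction factor. On a lattice this does not imply an inequality for general convex combinations, and they leave that case open.

Our proof of Theorem 2.2 starts from the observation that $Q$ is a coefficient of a product of linear forms. Hence, after any rescaling of the rows and columns, $Q$ is at most $\min\{\omega(R),\omega(C)\}$ times the exponential of a *linear* function of $G$ and $N$. For one particular rescaling of $G$, this linear function vanishes and there is also a lower bound on $Q$. We apply that same rescaling to every $G_k$ and multiply the upper bounds, and the exponentials cancel. This removes the Bregman–Minc bound, the scaling theorem and the log-concavity lemma from the argument. It also shows why the totals $N_k$ need not agree.

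The other ingredients are known, and we prove each of them in the form we need. Integrating against exponential variables and then applying the Prékopa–Leindler inequality is Barvinok's idea. For equal totals, Theorem 2.2 is implicit in Lemmas 4.2 and 4.3 of [Ba07]. The lower bound comes from Gurvits's proof of the van der Waerden bound [Gu08], see also [LS10]. Comparing a coefficient with the values of its polynomial from both sides is his capacity method. It is used for approximate log-concavity of coefficients in [Gu09], and for tables in [Gu15] and [B+23].

A step as strong as the van der Waerden bound is unavoidable in Theorem 2.2. Indeed, if all margins equal 1 then $Q$ is the permanent, and letting the $G_k$ tend to permutation matrices recovers that bound.

We make no claim about Corollary 2.2 of [Ba07]. Its derivation in the March 2006 version uses $\omega(R)\ge\prod_k\omega^{\alpha_k}(R_k)$, which fails for the midpoint of $(1,3)$ and $(3,1)$. Theorem 2.1 does not depend on that step.

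Section 3 contains the known ingredients, and Section 4 the proofs of both theorems.

## 3. An integral representation of $T(R,C;W)$

For a polynomial $f$ in $q$ variables, write
$$\mathbf E f=\int_{(0,\infty)^q}f(\gamma_1,\dots,\gamma_q)\,e^{-\gamma_1-\dots-\gamma_q}\,d\gamma_1\cdots d\gamma_q.$$
The first lemma is the formula of [Ba08], stated without permanents.

**(3.1) Lemma.** *Consider $f(\gamma)=Q\bigl(R,C;(w_{ij}\gamma_{ij})\bigr)$ as a polynomial in the $mn$ variables $\gamma_{ij}$. Then $\mathbf Ef=T(R,C;W)$.*

*Proof.* Integrate term by term, using $\int_0^\infty\gamma^de^{-\gamma}\,d\gamma=d!$. ∎

The next lemma is a special case of the Prékopa–Leindler inequality. We give the usual transportation proof, cf. [Ga02] and Section 6.1 of [Vi03].

**(3.2) Lemma.** *Let $f,f_1,\dots,f_p$ be non-zero polynomials in $q$ variables with non-negative coefficients. Suppose that*
$$f\Bigl(\sum_k\alpha_kv_k\Bigr)\ge\prod_kf_k^{\alpha_k}(v_k)\quad\text{for all positive vectors } v_1,\dots,v_p.\tag{3.2.1}$$
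*Then $\mathbf Ef\ge\prod_k(\mathbf Ef_k)^{\alpha_k}$.*

*Proof.* Let $q=1$. The positive functions $h(t)=f(t)e^{-t}$ and $h_k(t)=f_k(t)e^{-t}$ on $(0,\infty)$ also satisfy (3.2.1). Define smooth increasing bijections $\tau_k:(0,1)\to(0,\infty)$ by
$$\int_0^{\tau_k(s)}h_k(t)\,dt=s\,\mathbf Ef_k,\qquad\text{so that}\qquad h_k(\tau_k)\,\tau_k'=\mathbf Ef_k.$$
Then $\tau=\sum_k\alpha_k\tau_k$ is another such bijection, and $\tau'\ge\prod_k(\tau_k')^{\alpha_k}$ by the arithmetic-geometric mean inequality. Therefore
$$\mathbf Ef=\int_0^1h(\tau)\,\tau'\,ds\ \ge\ \int_0^1\prod_k\bigl(h_k(\tau_k)\,\tau_k'\bigr)^{\alpha_k}ds=\prod_k(\mathbf Ef_k)^{\alpha_k}.$$

For $q>1$, fix the first $q-1$ coordinates of each $v_k$ and apply the case $q=1$ to the last coordinate. This shows that (3.2.1) holds for the polynomials obtained by integrating out the last variable. These are again non-zero with non-negative coefficients, so induction on $q$ completes the proof. ∎

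**(3.3) Admissible polynomials.** Call a homogeneous polynomial $P(z_1,\dots,z_N)$ of degree $N$ *admissible* if every monomial of degree $N$ has a positive coefficient and
$$P(z)\neq0\quad\text{whenever}\quad \operatorname{Re}z_1>0\ \text{ and }\ \operatorname{Re}z_s\ge0\ \text{ for all } s>1.$$
A product of $N$ linear forms in $z_1,\dots,z_N$ with all coefficients positive is admissible, because each factor has a positive real part at such points.

The following lemma and its proof are due to Gurvits [Gu08]. Assuming that all coefficients are positive lets us avoid degenerate cases.

**(3.4) Lemma.** *Let $P$ be admissible, and let $a$ be its coefficient of $z_1\cdots z_N$. Then some positive vector $u=(u_1,\dots,u_N)$ satisfies*
$$P(u)\le\omega(N)\,a\,u_1\cdots u_N.$$

*Proof.* We use induction on $N$. For $N=1$ we have $P=az_1$, and there is nothing to prove.

For $N>1$, write $z=(z',t)$, and let $P_1(z')$ be the coefficient of $t$ in $P(z',t)$. This polynomial is homogeneous of degree $N-1$, all its coefficients are positive, and its coefficient of $z_1\cdots z_{N-1}$ is $a$.

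Fix $z'$ with $\operatorname{Re}z_1>0$ and $\operatorname{Re}z_s\ge0$ for $1<s<N$. As a polynomial in $t$, $P(z',t)$ has degree exactly $N$, and all its roots have negative real parts. Writing the roots as $-1/\lambda_s$, we get
$$P(z',t)=P(z',0)\prod_{s=1}^N(1+\lambda_st),\qquad P(z',0)\ne0,\qquad\operatorname{Re}\lambda_s>0.\tag{3.4.1}$$
With $\lambda=\lambda_1+\dots+\lambda_N$, this gives $P_1(z')=\lambda P(z',0)\neq0$. So $P_1$ is admissible, and by induction there is a positive vector $u'=(u_1,\dots,u_{N-1})$ with
$$P_1(u')\le\omega(N-1)\,a\,u_1\cdots u_{N-1}.\tag{3.4.2}$$

Now take $z'=u'$ in (3.4.1). All the roots are then real. Indeed, a non-real root can be written as $\zeta^2$ with $\operatorname{Re}\zeta>0$. Homogeneity would give $P(u'/\zeta,\ \zeta)=0$, although every argument has a positive real part. Thus all $\lambda_s$ are positive.

Choose $u_N>0$ so that $\lambda u_N=N/(N-1)$. By the arithmetic-geometric mean inequality,
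$$P(u)\le P(u',0)\Bigl(1+\frac{\lambda u_N}{N}\Bigr)^N=P(u',0)\Bigl(\frac N{N-1}\Bigr)^N=\Bigl(\frac N{N-1}\Bigr)^{N-1}u_N\,P_1(u').$$
Since $\bigl(N/(N-1)\bigr)^{N-1}=\omega(N)/\omega(N-1)$, the lemma follows from (3.4.2). ∎

## 4. Proofs

**(4.1) Notation.** For $x=(x_1,\dots,x_m)$ and $y=(y_1,\dots,y_n)$, put
$$x^R=\prod_ix_i^{r_i},\qquad y^C=\prod_jy_j^{c_j},\qquad \ell_j(x)=\sum_ig_{ij}x_i,$$
and
$$F(G;x,y)=\sum_{ij}g_{ij}x_iy_j=\sum_jy_j\,\ell_j(x).$$
Fix $G$ and $C$. The multinomial theorem, applied to each column, gives
$$H(x):=\prod_{j=1}^n\frac{\ell_j(x)^{c_j}}{c_j!}=\sum_{S}Q(S,C;G)\,x^S,\tag{4.1.1}$$
where $S$ ranges over the non-negative integer $m$-vectors with $|S|=|C|$. In particular, each $Q(S,C;G)$ is positive when $G$ is positive.

**(4.2) Lemma.** *Let $G$ be a positive $m\times n$ matrix, and let $R$ and $C$ be positive integer vectors with $|R|=|C|=N$.*

1. *For all positive vectors $x$ and $y$,*
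$$Q(R,C;G)\,x^Ry^C\ \le\ \min\{\omega(R),\ \omega(C)\}\ e^{F(G;x,y)-N}.$$
2. *There are positive vectors $x$ and $y$ such that*
$$F(G;x,y)=N\qquad\text{and}\qquad Q(R,C;G)\,x^Ry^C\ \ge\ \frac{\omega(R)\,\omega(C)}{\omega(N)}.$$

*Proof.* Keep only the term $S=R$ in (4.1.1), and use $t\le e^{t-1}$:
$$Q(R,C;G)\,x^Ry^C\ \le\ H(x)\,y^C=\omega(C)\prod_{j=1}^n\Bigl(\frac{y_j\ell_j(x)}{c_j}\Bigr)^{c_j}\ \le\ \omega(C)\,e^{F(G;x,y)-N}.$$
Exchanging the roles of rows and columns gives the same bound with $\omega(R)$. This proves Part (1).

For Part (2), split $\{1,\dots,N\}$ into sets $I_1,\dots,I_m$ of sizes $r_1,\dots,r_m$, and substitute $x_i=\sum_{s\in I_i}z_s$ into $H$. The resulting polynomial $P(z)$ is a product of $N$ linear forms with all coefficients positive, so it is admissible. Only the term $S=R$ of (4.1.1) contributes to its coefficient of $z_1\cdots z_N$, which therefore equals $r_1!\cdots r_m!\,Q(R,C;G)$.

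Take $u$ from Lemma 3.4 and put $x_i=\sum_{s\in I_i}u_s$. The arithmetic-geometric mean inequality gives $\prod_{s\in I_i}u_s\le(x_i/r_i)^{r_i}$, and hence
$$H(x)=P(u)\ \le\ \omega(N)\,Q(R,C;G)\prod_{i=1}^m r_i!\Bigl(\frac{x_i}{r_i}\Bigr)^{r_i}=\frac{\omega(N)}{\omega(R)}\,Q(R,C;G)\,x^R.$$
Finally, put $y_j=c_j/\ell_j(x)$. Then $F(G;x,y)=N$ and $H(x)\,y^C=\omega(C)$. Multiplying the last inequality by $y^C$ proves Part (2). ∎

*Proof of Theorem 2.2.* Choose $x$ and $y$ for $(R,C;G)$ by Part (2) of Lemma 4.2. Part (1), applied to $(R_k,C_k;G_k)$ with these same $x$ and $y$, gives
$$\frac{Q(R_k,C_k;G_k)}{\min\{\omega(R_k),\ \omega(C_k)\}}\ \le\ \frac{e^{F(G_k;x,y)-N_k}}{x^{R_k}y^{C_k}}.$$
Raise this to the power $\alpha_k$ and multiply over $k$. Since $F$ is linear in the matrix, we obtain
$$\prod_{k=1}^p\left(\frac{Q(R_k,C_k;G_k)}{\min\{\omega(R_k),\ \omega(C_k)\}}\right)^{\alpha_k}\le\ \frac{e^{F(G;x,y)-N}}{x^Ry^C}=\frac1{x^Ry^C}\ \le\ \frac{\omega(N)\,Q(R,C;G)}{\omega(R)\,\omega(C)}.$$
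This is the required inequality, because $\omega(N)=N^N/N!$. ∎

*Proof of Theorem 2.1.* Both sides are continuous in $W$, so we may take $W$ positive. Consider the following polynomials in $\gamma=(\gamma_{ij})$:
$$f(\gamma)=\frac{N^N}{N!}\,\frac{Q\bigl(R,C;(w_{ij}\gamma_{ij})\bigr)}{\omega(R)\,\omega(C)},\qquad f_k(\gamma)=\frac{Q\bigl(R_k,C_k;(w_{ij}\gamma_{ij})\bigr)}{\min\{\omega(R_k),\ \omega(C_k)\}}.$$
They are non-zero and have non-negative coefficients. The map $\gamma\mapsto(w_{ij}\gamma_{ij})$ is linear, so Theorem 2.2 shows that they satisfy (3.2.1). Lemma 3.2 now gives $\mathbf Ef\ge\prod_k(\mathbf Ef_k)^{\alpha_k}$. By Lemma 3.1, this is the inequality of Theorem 2.1. ∎
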